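\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\dd{\mathsf{d}}
\def\proof{\noindent{\textbf{Proof. }}}
\def\QED{\hfill{$\square$}\goodbreak\medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Boundary spikes for fractional Neumann Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small
We locate the spike of least energy solutions to subcritical, singularly perturbed Neumann problems of order $s\in(0,1)$.
For the {\em Spectral} Laplacian the Ni--Takagi rule holds for every $s$: the spike selects a maximum point of the mean curvature.
For the {\em Restricted} Laplacian the rule holds if $s\ge\frac12$ and fails if $s<\frac12$, where the nonlocal mean curvature takes over.
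The {\em Semirestricted} Laplacian is shown to behave like the Restricted one when $s\le\frac12$ and when $s$ is close to $1$.}

\medskip\noindent
\textbf{2020 Mathematics Subject Classification:} 35R11; 35B25; 35J61.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain of class $C^3$. Let $H$ be the mean curvature of $\partial\Omega$, that is, the average of the principal curvatures, positive for balls. The subcritical problem
$$
-\eps^2\Delta u+u=u^{p-1}\quad\text{in }\Omega,\qquad \partial_\nu u=0\quad\text{on }\partial\Omega
$$
was studied in \cite{LNT} in connection with chemotaxis. Ni and Takagi \cite{NT1,NT2} proved that, as $\eps\to0$, a least energy solution forms a single spike on $\partial\Omega$, and that the spike approaches the set where $H$ is largest. A shorter proof is due to del Pino and Felmer \cite{dPF}. Both proofs use that the ground state on a half space is one half of a radial function. This makes a boundary spike cheaper than an interior one, and it gives the sign of the coefficient of $H$ in the expansion of the energy.

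\medskip
In this paper we ask where the spike goes for the problem
\begin{equation}\label{eq:P}
\eps^{2s}\mathcal L_\Omega u+u=u^{p-1}\quad\text{in }\Omega,\qquad 0<s<1,\quad 2<p<2^*_s:=\frac{2n}{n-2s},
\end{equation}
where $\mathcal L_\Omega$ is one of the three fractional Neumann Laplacians compared by Musina and Nazarov in \cite{MN}. As far as we know, the location of the spike has not been determined for any of them.

For a domain $D$ put
$$
S(D)=\inf_u\frac{\langle\mathcal L_Du,u\rangle+\|u\|^2_{L^2(D)}}{\|u\|^2_{L^p(D)}},\qquad
S_\eps=S(\eps^{-1}\Omega),\quad S_0=S(\R^n_+),\quad S_\infty=S(\R^n).
$$
An {\em extremal} is a nonnegative minimizer with unit $L^p$ norm. The {\em least energy solutions} of (\ref{eq:P}) are the functions $u_\eps(x)=S_\eps^{1/(p-2)}v(x/\eps)$, where $v$ is an extremal for $S_\eps$.

We say that {\em the spikes converge to} $\Sigma\subset\partial\Omega$ if every sequence of least energy solutions with $\eps\to0$ has a subsequence for which there are points $\xi_\eps\in\partial\Omega$, converging to a point of $\Sigma$, such that
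$$
\lim_{R\to\infty}\limsup_{\eps\to0}\ \eps^{-n}\!\!\int\limits_{\Omega\setminus B_{R\eps}(\xi_\eps)}\!\!u_\eps^p\,dx=0.
$$

On $\R^n$ all three operators reduce to $(-\Delta)^s$, whose quadratic form is $\mathcal E_s(u;\R^{2n})$. Here
$$
\mathcal E_s(u;Z)=\iint\limits_Z(u(x)-u(y))^2k(x-y)\,dxdy,\qquad k(z)=\frac{C_{n,s}}{2|z|^{n+2s}},
$$
and $C_{n,s}$ is the usual normalizing constant, which satisfies $C_{n,s}\le c_n(1-s)$. By \cite{FLS}, the extremals for $S_\infty$ are the translates of a single function $Q$. It is positive, radial and strictly decreasing, and $Q\le c(1+|x|)^{-n-2s}$.

\medskip
The {\em Restricted}, or regional, Laplacian has the quadratic form $\mathcal E_s(u;\Omega\times\Omega)$. We put
$$
\omega(\eps)=\begin{cases}\eps^{2s}&\text{if }s<\frac12\\ \eps|\log\eps|&\text{if }s=\frac12\\ \eps&\text{if }s>\frac12,\end{cases}
\qquad
\mathcal H_s(\xi)=\begin{cases}\displaystyle{\rm P.V.}\!\int\limits_{\R^n}\frac{\chi_{\Omega^c}(y)-\chi_\Omega(y)}{|\xi-y|^{n+2s}}\,dy&\text{if }s<\frac12\\[2mm] H(\xi)&\text{if }s\ge\frac12.\end{cases}
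$$
For $s<\frac12$ the function $\mathcal H_s$ is the nonlocal mean curvature of \cite{CRS}. In all cases $\mathcal H_s$ is positive at a point where $\Omega$ touches an enclosing ball.

\begin{Theorem}\label{T:R}
For the Restricted Laplacian there is $\kappa=\kappa(n,s,p)>0$ such that
$$
S_\eps=S_0-\kappa\,\omega(\eps)\big(\max_{\partial\Omega}\mathcal H_s+o(1)\big)\quad\text{as }\eps\to0,
$$
and the spikes converge to the set of maximum points of $\mathcal H_s$.
\end{Theorem}

For $s<\frac12$ this set can be disjoint from the set of maximum points of $H$, see Remark \ref{R:differ}.

\medskip
The {\em Spectral} Laplacian is the operator $(-\Delta_\Omega^N)^s$, where $-\Delta^N_\Omega$ is the classical Neumann Laplacian. For $s=\frac12$, Stinga and Volzone \cite{SV} derived (\ref{eq:P}) from a fractional Keller--Segel model and obtained nonconstant, spike-like least energy solutions. For this operator there is no transition at $s=\frac12$.

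\begin{Theorem}\label{T:Sp}
For the Spectral Laplacian there is $\kappa=\kappa(n,s,p)>0$ such that
$$
S_\eps=2^{\frac2p-1}S_\infty-\kappa\,\eps\big(\max_{\partial\Omega}H+o(1)\big)\quad\text{as }\eps\to0,
$$
and the spikes converge to the set of maximum points of $H$.
\end{Theorem}

In both theorems the maximum of $u_\eps$ lies at distance $O(\eps)$ from $\xi_\eps$, see Remark \ref{R:max}.

\medskip
The {\em Semirestricted} Laplacian has the quadratic form $\mathcal E_s(u;\R^{2n}\setminus(\Omega^c)^2)$. It corresponds to the nonlocal Neumann condition of Dipierro, Ros-Oton and Valdinoci \cite{DRV}. Existence and estimates for (\ref{eq:P}) can be found in \cite{Ch,GT}. Uniqueness and nondegeneracy of ground states in the weakly nonlocal regime are studied in \cite{DMV}. For the critical problem on half spaces we refer to \cite{MN,CTW,DDPV}.

\begin{Theorem}\label{T:Sr}
The conclusions of Theorem \ref{T:R} hold for the Semirestricted Laplacian in each of the following cases:
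\begin{itemize}
\item[$i)$] $s\le\frac12$;
\item[$ii)$] $s_0<s<1$, for some $s_0=s_0(n,p)<1$.
\end{itemize}
\end{Theorem}

We do not settle the Semirestricted case for $\frac12<s\le s_0$. There Theorem \ref{T:expansion} reduces the question to the sign of one integral on the half space.

\medskip
Our compactness argument comes from \cite{MN}. One proves a strict inequality between the constants of the half space and of the whole space, tests the equation with $\zeta^2u$, and combines a commutator estimate with H\"older's inequality. In the Semirestricted case, exterior values are controlled by the best extension operator. We use this mechanism twice. A cut-off $\zeta$ ties the spike to the boundary, and a growing weight $\zeta$, in the manner of Agmon \cite{Ag}, bounds its moments. Then we compare energies in both directions, as in \cite{dPF}, so that nondegeneracy is not needed. Curvature expansions of the Restricted form also appear in \cite{FJX}, for the critical Dirichlet problem.

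The main new difficulty is the sign of the curvature coefficient for $s>\frac12$, since the Restricted and Semirestricted extremals on $\R^n_+$ are neither explicit nor obtained by reflection. We rewrite the coefficient by means of a conformal vector field, as in the Kazdan--Warner identity \cite{KW}. Then we apply the sharp inequality of $\R^n_+$ on every parallel half space $\{x_1>t\}$ and integrate in $t$.

The expansion is proved in Section \ref{S:exp}, and Sections \ref{S:R}--\ref{S:Sr} contain the proofs of the three theorems. Two technical lemmata are proved in the appendices.

\bigskip
\noindent{\small{\bf Notation.}
We write $x=(x_1,x')$, $\R^n_\pm=\{\pm x_1>0\}$, $B_R=B_R(0)$ and $\dd u=u(x)-u(y)$. The norm $\|\cdot\|_p$ is the $L^p$ norm on the domain under consideration. We fix $\eta\in C^\infty_0(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$. Positive constants $c$ may depend on $n,s,p,\Omega$, but not on $\eps$ or on the boundary point $\xi$. The parameter $\eps$ is always small.}

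\section{Restricted and Semirestricted forms: the energy expansion}\label{S:exp}

In this section the two operators are treated together.

Given $\xi\in\partial\Omega$, we choose coordinates in which $\xi=0$ and $e_1$ is the inner normal. There are $r>0$, independent of $\xi$, and a function $\psi$ on $\R^{n-1}$ with $\psi(0)=0$, $\nabla\psi(0)=0$, $\|\psi\|_{C^3}\le c$, such that the map $\Phi(x)=(x_1+\psi(x'),x')$ satisfies
$$
\Phi^{-1}(\Omega)\cap B_{4r}=\R^n_+\cap B_{4r}.
$$
This map is bi-Lipschitz and preserves measure, and $\Delta\psi(0)=(n-1)H(\xi)$. We put
$$
\Phi_\eps(x)=\eps^{-1}\Phi(\eps x),\quad D_\eps=\eps^{-1}\Phi^{-1}(\Omega),\quad k_\eps(x,y)=k(\Phi_\eps(x)-\Phi_\eps(y)),\quad \eta_\eps(x)=\eta(\eps x/r),
$$
and also $D_0=\R^n_+$, $k_0(x,y)=k(x-y)$. Then
\begin{equation}\label{eq:kernel}
c^{-1}k_0\le k_\eps\le c\,k_0,\qquad |k_\eps-k_0|\le c\,\eps(|x|+|y|)k_0.
\end{equation}
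Let $Z_\eps=D_\eps\times D_\eps$ in the Restricted case and $Z_\eps=\R^{2n}\setminus(D_\eps^c)^2$ in the Semirestricted case. In the former, functions are extended by zero outside $D_\eps$. For $\eps\ge0$, the constant $S_\eps$ is the infimum of $N_\eps(u)/\|u\|_p^2$, where
$$
N_\eps(u)=\iint\limits_{Z_\eps}(\dd u)^2k_\eps\,dxdy+\int\limits_{D_\eps}u^2\,dx.
$$
A fixed test function shows that $S_\eps\le c$.

In the Semirestricted case, the optimal value of $u$ at an exterior point is given by the best extension of \cite[Lemma 4.2]{MN}. Hence every extremal satisfies
\begin{equation}\label{eq:best}
u(x)=\Big(\int\limits_{D_\eps}k_\eps(x,y)\,dy\Big)^{-1}\int\limits_{D_\eps}u(y)k_\eps(x,y)\,dy,\qquad x\notin\overline D_\eps.
\end{equation}
For $\eps>0$ extremals exist in both cases, because $H^s(D_\eps)$ is compactly embedded in $L^p(D_\eps)$. For $\eps=0$ their existence will follow from Theorem \ref{T:expansion}.

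We record two elementary facts. First, $\int_{B_R}u^2\le c(R)N_0(u)$, as one sees by averaging $u(y)^2\le2u(x)^2+2(\dd u)^2$ over $x\in B_1\cap\R^n_+$. In particular $N_0^{1/2}$ is a Hilbert norm. Second, every pair in $Z_\eps$ has a point in $D_\eps$, say $x$, and $\dd(\zeta u)=\zeta(y)\dd u+u(x)\dd\zeta$. Therefore
\begin{equation}\label{eq:mult}
N_\eps(\zeta u)^{\frac12}\le(1+cR^{-s})N_\eps(u)^{\frac12}\qquad\text{if }|\zeta|\le1,\ |\nabla\zeta|\le c/R.
\end{equation}

\begin{Lemma}\label{L:cut}
Let $u$ be an extremal for $S_\eps$, $\eps\ge0$, and let $\zeta$ be bounded and Lipschitz. Then
\begin{gather}
\label{eq:comm}
N_\eps(\zeta u)=S_\eps\int\limits_{D_\eps}\zeta^2u^p\,dx+\mathcal B(\zeta),\qquad \mathcal B(\zeta):=\iint\limits_{Z_\eps}u(x)u(y)(\dd\zeta)^2k_\eps\,dxdy,\\
\label{eq:cut}
N_\eps(\zeta u)\le S_\eps\|\zeta u\|_p^2+N_\eps((1-\zeta)u).
\end{gather}
If $|\zeta|\le1$ and $|\nabla\zeta|\le c/R$ with $R\ge1$, then $\mathcal B(\zeta)\le cR^{-s}$.
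\end{Lemma}

\proof
Testing the Euler--Lagrange equation with $\zeta^2u$ gives (\ref{eq:comm}), because $\dd u\,\dd(\zeta^2u)=(\dd(\zeta u))^2-u(x)u(y)(\dd\zeta)^2$; compare \cite[Lemma 2.2]{MN}.

Put $v=(1-\zeta)u$. The equation gives $N_\eps(u-v)=S_\eps(1-2\int u^{p-1}v)+N_\eps(v)$. By convexity, $\|u-v\|_p^2\ge1-2\int u^{p-1}v$. This proves (\ref{eq:cut}).

For the last claim use $u(x)u(y)\le u(x)^2+u(x)|\dd u|$ with $x\in D_\eps$, the Cauchy--Schwarz inequality and $\int(\dd\zeta)^2k_\eps\,dy\le cR^{-2s}$.
\QED

\begin{Lemma}\label{L:strict}
The strict inequality $S_0<S_\infty$ holds.
\end{Lemma}

\proof
Let $Q_d=Q(\cdot-de_1)$. We have $N_0(Q_d)\le S_\infty-\int_{\R^n_-}Q_d^2$ and $\|Q_d\|^2_{L^p(\R^n_+)}\ge1-\int_{\R^n_-}Q_d^p$. Hence
$$
N_0(Q_d)-S_\infty\|Q_d\|^2_{L^p(\R^n_+)}\le\int\limits_{\R^n_-}Q_d^2\,\big(S_\infty Q_d^{p-2}-1\big)\,dx,
$$
which is negative for large $d$.
\QED

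Next we introduce
$$
\beta=\tfrac32\min\{s,\tfrac12\},\qquad\varphi(x)=(1+|x|)^\beta,\qquad\|w\|_*^2=N_0(\varphi w)+\int\limits_{\R^n}\varphi^2w^2\,dx.
$$
Note that $\beta<2s$, $2\beta<n$ and $\eps^{2\beta}=o(\omega(\eps))$. The following lemma is proved in Appendix \ref{A:weights}.

\begin{Lemma}\label{L:weights}
Let $\eps'\in\{0,\eps\}$ and let $u$ be an extremal for $S_{\eps'}$ such that $\int_{D_{\eps'}\cap B_{R_0}}u^p\ge\alpha>0$. Then, for small $\eps$,
$$
\|\eta_\eps u\|_*\le c(\alpha,R_0),\qquad N_{\eps'}((1-\eta_\eps)u)\le c(\alpha,R_0)\,\eps^{2\beta}.
$$
If $\eps'=0$, then also $\|u\|_*<\infty$.
\end{Lemma}

\begin{Lemma}\label{L:sym}
Every extremal $V$ for $S_0$ depends only on $x_1$ and $|x'-x_0'|$, for some $x_0'\in\R^{n-1}$.
\end{Lemma}

\proof
By Lemma \ref{L:weights}, almost all slices $V_a=V(a,\cdot)$ are in $L^2(\R^{n-1})$. For $a\ne b$ the kernel $g=k(a-b,\cdot)$ is integrable, radial and strictly decreasing. The contribution of the pair $(a,b)$ to $N_0(V)$ is
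$$
\|g\|_1\big(\|V_a\|_2^2+\|V_b\|_2^2\big)-2\iint V_a(x')V_b(y')g(x'-y')\,dx'dy'.
$$
Replace each slice by its symmetric decreasing rearrangement. By the strict Riesz inequality \cite[Theorem 3.9]{LL}, the contribution of two nonzero slices strictly decreases, unless they are translates of their rearrangements by the same vector. Since $V$ is a minimizer, the latter happens for almost every pair $(a,b)$ that occurs in $Z_0$. Fixing a generic $b>0$ with $V_b\neq0$ gives the claim.
\QED

We now define the curvature coefficient of an extremal $V$ for $S_0$. Let $\Pi=\R^n_+$ in the Restricted case and $\Pi=\R^n_-$ in the Semirestricted case, and put
\begin{equation}\label{eq:kappa}
\kappa(V)=\begin{cases}
\displaystyle\frac{C_{n,s}}2\int_\Pi V^2\,dx&\text{if }s<\frac12\\[3mm]
\displaystyle\frac{C_{n,s}}2\,|\mathbb S^{n-2}|\int_\Pi V^2\,dx&\text{if }s=\frac12\\[3mm]
\displaystyle\frac{n+2s}2\iint_{Z_0}(\dd V)^2\,\frac{(x_1-y_1)(|x'|^2-|y'|^2)}{|x-y|^2}\,k_0\,dxdy&\text{if }s>\frac12.
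\end{cases}
\end{equation}
The next lemma is proved in Appendix \ref{A:kernel}. Its first part shows that the last integral converges absolutely.

\begin{Lemma}\label{L:compare}
\begin{itemize}
\item[$i)$] If $s>\frac12$ and $1<\sigma<\min\{2s,2\beta\}$, then
$$\iint_{Z_0}(1+|x|+|y|)^\sigma(\dd w)^2k_0\,dxdy\le c(\sigma)\|w\|_*^2.$$
\item[$ii)$] If $w$ is supported in $B_{r/\eps}$, then $|N_\eps(w)-N_0(w)|\le c\,\omega(\eps)\|w\|_*^2$.
\item[$iii)$] Let $N_\eps$ be built at points $\xi_\eps\to\xi_0$. Let $w_\eps$ be supported in $B_{r/\eps}$, with $\|w_\eps\|_*$ bounded and $N_0(w_\eps-V)\to0$ for some extremal $V$ for $S_0$. Then
$$
N_\eps(w_\eps)=N_0(w_\eps)-\omega(\eps)\big(\kappa(V)\mathcal H_s(\xi_0)+o(1)\big).
$$
\end{itemize}
\end{Lemma}

\begin{Theorem}\label{T:expansion}
Let $u_\eps$ be extremals for $S_\eps$ with $\eps\to0$. Along a subsequence there are boundary points $\xi_\eps\to\xi_0$ and an extremal $U$ for $S_0$ such that, in the coordinates built at $\xi_\eps$, we have $N_0(\eta_\eps u_\eps-U)\to0$.

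The pair $(U,\xi_0)$ maximizes $\kappa(V)\mathcal H_s(\xi)$ among all extremals $V$ for $S_0$ and all $\xi\in\partial\Omega$. Moreover,
$$
S_\eps=S_0-\omega(\eps)\big(\max_{V,\xi}\kappa(V)\mathcal H_s(\xi)+o(1)\big)\quad\text{as }\eps\to0.
$$
\end{Theorem}

\proof
By (\ref{eq:mult}), the infimum $S_0$ can be computed on compactly supported functions. Thus Lemma \ref{L:compare}\,$ii)$ gives $\limsup S_\eps\le S_0$.

We first work in $D=\eps^{-1}\Omega$, where Lemma \ref{L:cut} holds as well. Cover $D$ by unit balls $B$ with bounded overlap. Since $\partial D$ is uniformly Lipschitz,
$$
\|u\|^2_{L^p(D\cap B)}\le c\,\mathcal E_s\big(u;(D\cap B')^2\big)+c\,\|u\|^2_{L^2(D\cap B')},
$$
where $B'$ is the concentric ball of a fixed larger radius. Summing over the balls we find
$$
1=\|u_\eps\|_p^p\le c\,S_\eps\sup_B\|u_\eps\|^{p-2}_{L^p(D\cap B)}.
$$
So $S_\eps$ is bounded away from zero, and there are points $y_\eps\in D$ with $\int_{D\cap B_1(y_\eps)}u_\eps^p\ge\alpha$, where $\alpha>0$ does not depend on $\eps$.

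Suppose that ${\rm dist}(y_\eps,\partial D)\to\infty$ along a subsequence. Fix $R\ge2$ and let $\zeta=\eta((x-y_\eps)/R)$. The quadratic forms of $\zeta u_\eps$ on $D$ and on $\R^n$ differ by $o(1)$. By (\ref{eq:comm}) and H\"older's inequality,
$$
S_\infty\|\zeta u_\eps\|_p^2\le S_\eps\|\zeta u_\eps\|_p^2+cR^{-s}+o(1).
$$
Hence $(S_\infty-S_0)\alpha^{2/p}\le cR^{-s}$, which contradicts Lemma \ref{L:strict} for large $R$.

Let $\xi_\eps\in\partial\Omega$ be a point nearest to $\eps y_\eps$, and assume that $\xi_\eps\to\xi_0$. In the coordinates built at $\xi_\eps$, Lemma \ref{L:weights} applies to $u_\eps$. Together with Lemma \ref{L:compare}\,$ii)$, it shows that $w_\eps=\eta_\eps u_\eps$ satisfies
$$
\|w_\eps\|_*\le c,\qquad\|w_\eps\|_p\to1,\qquad N_0(w_\eps)=S_\eps+o(1)\le S_0+o(1).
$$
As $p<2^*_s$, the first bound makes $w_\eps$ precompact in $L^p(\R^n_+)$. Therefore a subsequence converges weakly to an extremal $U$ for $S_0$. The convergence is strong because $N_0(w_\eps)\to S_0=N_0(U)$.

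By (\ref{eq:cut}), Lemma \ref{L:weights} and Lemma \ref{L:compare}\,$iii)$,
$$
S_\eps\|w_\eps\|_p^2+c\,\eps^{2\beta}\ge N_\eps(w_\eps)\ge S_0\|w_\eps\|_p^2-\omega(\eps)\big(\kappa(U)\mathcal H_s(\xi_0)+o(1)\big).
$$
Now take any extremal $V$ for $S_0$ and any $\xi\in\partial\Omega$. In the coordinates built at $\xi$, the same three results give
$$
S_\eps\|\eta_\eps V\|_p^2\le N_\eps(\eta_\eps V)\le S_0\|\eta_\eps V\|_p^2+c(V)\eps^{2\beta}-\omega(\eps)\big(\kappa(V)\mathcal H_s(\xi)+o(1)\big).
$$
Since $\eps^{2\beta}=o(\omega(\eps))$, we arrive at
$$
\kappa(V)\mathcal H_s(\xi)-o(1)\le\frac{S_0-S_\eps}{\omega(\eps)}\le\kappa(U)\mathcal H_s(\xi_0)+o(1).
$$
Thus $(U,\xi_0)$ is a maximizing pair. The expansion holds along a subsequence of every sequence, hence as $\eps\to0$.
\QED

The convergence $\eta_\eps u_\eps\to U$ in $L^p$ gives the concentration property in the definition of a spike. Recall that $\max\mathcal H_s>0$. Consequently:
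\begin{equation}\label{eq:criterion}
\text{\em if $\kappa(V)>0$ for every extremal $V$, the conclusions of Theorem \ref{T:R} hold,}
\end{equation}
with $\kappa=\max_V\kappa(V)$.

\section{Restricted Laplacian and proof of Theorem \ref{T:R}}\label{S:R}

The two lemmata below hold for both operators of Section \ref{S:exp}. Let $V$ be an extremal for $S_0$ and put
$$
a=\frac n{2s}\Big(1-\frac2p\Big)\in(0,1),\qquad\vartheta=1-(1-a)\frac p2.
$$
Then
\begin{equation}\label{eq:theta}
\frac{2n}p\,\vartheta=(n-2s)a,\qquad\frac{2n}p(1-\vartheta)=n(1-a),
\end{equation}
so that $\vartheta\in(0,1)$. The quotient of $V(\lambda x)$ is minimal at $\lambda=1$, which gives
$$
\mathcal E_s(V;Z_0)=aS_0,\qquad\int_{\R^n_+}V^2\,dx=(1-a)S_0.
$$
For $t\ge0$ let $Z^t=Z_0+(te_1,te_1)\subseteq Z_0$, and define
$$
e(t)=\frac{\mathcal E_s(V;Z^t)}{aS_0},\qquad m(t)=\frac1{(1-a)S_0}\int\limits_{x_1>t}V^2dx,\qquad f(t)=\int\limits_{x_1>t}V^pdx.
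$$
These functions take values in $[0,1]$.

\begin{Lemma}\label{L:slice}
For $t\ge0$ we have $f\le e^{\frac p2-1}e^\vartheta m^{1-\vartheta}$. In particular,
$$
\Theta:=\vartheta e+(1-\vartheta)m-f\ge0.
$$
\end{Lemma}

\proof
We may assume $m(t)>0$, and then $e(t)>0$. Use $V(te_1+\lambda x)$ as a test function for $S_0$. Since $n-2n/p=2sa$, this gives
$$
f^{\frac2p}\le\lambda^{-2sa}\big(\lambda^{2s}ae+(1-a)m\big).
$$
The choice $\lambda^{2s}=m/e$ yields $f^{2/p}\le e^am^{1-a}$. This is the first claim, because $ap/2=\vartheta+p/2-1$. The second claim follows from $e\le1$ and Young's inequality.
\QED

\begin{Lemma}\label{L:formula}
If $s>\frac12$, then
\begin{equation}\label{eq:formula}
\kappa(V)=\frac{2n}p\,S_0\int\limits_0^\infty\Theta(t)\,dt\ \pm\ \frac{n-2s}2\iint\limits_{Z_0}|x_1-y_1|(\dd V)^2k_0\,dxdy,
\end{equation}
with the plus sign in the Restricted case and the minus sign in the Semirestricted case.
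\end{Lemma}

\proof
For a smooth vector field $X$ with $|DX|\le c(1+|x|)$ put
\begin{multline*}
\Lambda(X)=\iint\limits_{Z_0}\Big[{\rm div}X(x)+{\rm div}X(y)-(n+2s)\frac{\dd X\cdot(x-y)}{|x-y|^2}\Big](\dd V)^2k_0\,dxdy\\
+\int\limits_{\R^n_+}\Big(V^2-\frac2pS_0V^p\Big){\rm div}X\,dx.
\end{multline*}
The integrals converge absolutely by Lemma \ref{L:compare}\,$i)$ and because $\varphi V\in L^2\cap L^p(\R^n_+)$.

We claim that $\Lambda(X)=0$ if $X_1=0$ on $\{x_1=0\}$. If $X$ has compact support, its flow $\Psi_\tau$ preserves $\R^n_\pm$. A change of variables shows that $\Lambda(X)$ is the derivative at $\tau=0$ of
$$
N_0(V\circ\Psi_\tau^{-1})-S_0\|V\circ\Psi_\tau^{-1}\|_p^2.$$
This function is nonnegative and vanishes at $\tau=0$, so $\Lambda(X)=0$. In general, apply this to $\eta(x/R)X$ and let $R\to\infty$ by dominated convergence.

Consider $X^0=|x'|^2e_1$ and $X^1=|x|^2e_1-2x_1x$. These fields coincide on $\{x_1=0\}$, hence $\Lambda(X^0)=\Lambda(X^1)$. By definition $\Lambda(X^0)=-2\kappa(V)$. The field $X^1$ is conformal:
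$$
{\rm div}X^1=-2nx_1,\qquad\dd X^1\cdot(x-y)=-(x_1+y_1)|x-y|^2.
$$
It follows that
\begin{equation}\label{eq:KW}
\kappa(V)=\frac{n-2s}2\iint\limits_{Z_0}(x_1+y_1)(\dd V)^2k_0\,dxdy+\int\limits_{\R^n_+}x_1\Big(nV^2-\frac{2n}pS_0V^p\Big)dx.
\end{equation}

We have $Z^t=\{\ell>t\}$, where $\ell=\min\{x_1,y_1\}$ in the Restricted case and $\ell=\max\{x_1,y_1\}$ in the Semirestricted case. By (\ref{eq:theta}) and Fubini's theorem,
$$
\frac{2n}pS_0\int\limits_0^\infty\Theta\,dt=(n-2s)\iint\limits_{Z_0}\ell\,(\dd V)^2k_0\,dxdy+\int\limits_{\R^n_+}x_1\Big(nV^2-\frac{2n}pS_0V^p\Big)dx.
$$
Subtract this from (\ref{eq:KW}) and use $x_1+y_1-2\ell=\pm|x_1-y_1|$.
\QED

\noindent{\bf Proof of Theorem \ref{T:R}.}
Let $V$ be an extremal for $S_0$. If $s\le\frac12$, then $\kappa(V)>0$ by (\ref{eq:kappa}). If $s>\frac12$, the first term in (\ref{eq:formula}) is nonnegative by Lemma \ref{L:slice}, and the second is positive because $V$ is not constant. We conclude by (\ref{eq:criterion}).
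\QED

\begin{Remark}[Failure of the Ni--Takagi rule]\label{R:differ}
Let $s<\frac12$ and let $\Omega$ not be a ball. Then $\mathcal H_s$ is not constant \cite{CFSW,CFMN}. Near a boundary point where $\mathcal H_s$ is not maximal, add to the graph of $\partial\Omega$ a bump $\delta^2b(x'/\delta)$. Choose $b\in C_0^\infty$ with $-\Delta b(0)$ so large that, for small $\delta$, the new mean curvature is maximal only on the bump.

The curvatures stay bounded as $\delta\to0$. Hence a ball $B_\rho(\xi)$ contributes $O(\rho^{1-2s})$ to $\mathcal H_s(\xi)$, uniformly in $\delta$, and so $\mathcal H_s$ changes uniformly by $o(1)$. For small $\delta$ the spikes therefore stay away from the maximum points of $H$.
\end{Remark}

\section{Spectral Laplacian: proof of Theorem \ref{T:Sp}}\label{S:Sp}

Let $D$ be $\eps^{-1}\Omega$, $\R^n_+$ or $\R^n$, and let $A=-\Delta_D^N$. We write $X=(x,t)$ and $d\mu=c_st^{1-2s}dxdt$, with a suitable constant $c_s>0$. By \cite{CS,ST}, $\langle A^su,u\rangle$ is the minimum of $\int_{D\times\R_+}|\nabla W|^2d\mu$ over all $W$ with $W(\cdot,0)=u$. The best extension is
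\begin{equation}\label{eq:ext}
W(\cdot,t)=\frac{t^{2s}}{4^s\Gamma(s)}\int\limits_0^\infty e^{-\frac{t^2}{4\tau}}\,e^{-\tau A}u\,\frac{d\tau}{\tau^{1+s}}.
\end{equation}
In particular $\|W(\cdot,t)\|_2\le\|u\|_2$. We put
$$
\mathcal N(W)=\int\limits_{D\times\R_+}|\nabla W|^2d\mu+\int\limits_DW(x,0)^2dx,\qquad\|W\|_p=\|W(\cdot,0)\|_{L^p(D)}.
$$

Even reflection shows that $S_0=2^{2/p-1}S_\infty<S_\infty$. It also shows that the extremals for $S_0$ are the functions $2^{1/p}Q(x-x_0)$ with $x_0\in\partial\R^n_+$. We denote by $W_0$ the extension of $2^{1/p}Q$, which is radial in $x$.

Let $W$ extend an extremal $u$, and let $\zeta$ be smooth with $\nabla\zeta$ compactly supported. Testing with $\zeta^2W$ gives
\begin{equation}\label{eq:commSp}
\mathcal N(\zeta W)=S(D)\int\limits_D\zeta^2u^p\,dx+\int\limits_{D\times\R_+}|\nabla\zeta|^2W^2d\mu.
\end{equation}
From now on $\eta$ is a cut-off in $\R^{n+1}$. For $\zeta=\eta(X/R)$ and for $\zeta=1-\eta(X/R)$, the last term in (\ref{eq:commSp}) is at most $cR^{-2s}$.

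We flatten the boundary by $\Phi_\eps$ as before, and call $\mathcal N_\eps$ the resulting form. For $w$ supported in $\{|X|<r/\eps\}$,
\begin{equation}\label{eq:flatSp}
\mathcal N_\eps(w)-\mathcal N_0(w)=\int\limits_{\R^n_+\times\R_+}\Big(-2\nabla\psi(\eps x')\cdot\nabla'w\,\partial_1w+|\nabla\psi(\eps x')|^2(\partial_1w)^2\Big)d\mu.
\end{equation}
Compactly supported test functions now give $\limsup S_\eps\le S_0$.

\begin{Lemma}\label{L:decay}
Let $u_\eps$ be extremals for $S_\eps$, with extensions $W_\eps$. There are $\xi_\eps\in\partial\Omega$ such that, in the coordinates built at $\xi_\eps$,
$$
u_\eps(x)\le c(1+|x|)^{-n-2s},\qquad W_\eps(X)\le c(1+|X|)^{-n}\quad\text{for }|X|\le4r/\eps.
$$
\end{Lemma}

\proof
We repeat the first part of the proof of Theorem \ref{T:expansion}. Identity (\ref{eq:commSp}) replaces (\ref{eq:comm}), and the local Sobolev inequality is replaced by the trace inequality
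$$
\|u\|^2_{L^p(D\cap B)}\le c\int_{(D\cap B')\times(0,1)}(|\nabla W|^2+W^2)\,d\mu.
$$
Since $S_0<S_\infty$, we find that $S_\eps$ is bounded away from zero, and we obtain points $\xi_\eps$ such that $\int_{B_{R_0}}u_\eps^p\ge\alpha>0$.

Next use (\ref{eq:commSp}) with $\zeta=1-\eta(X/R)$, $R\ge2R_0$. H\"older's inequality gives
$$
S_\eps\|\zeta u_\eps\|_p^2\le(1-\alpha)^{1-\frac2p}S_\eps\|\zeta u_\eps\|_p^2+cR^{-2s}.
$$
Hence $\int_{|x|>R}u_\eps^p\le cR^{-sp}$.

By \cite[Theorem 3.2.9]{Da} and scaling, the Neumann heat kernel of $\eps^{-1}\Omega$ is at most
\begin{equation}\label{eq:heat}
c\,(\tau^{-n/2}+\eps^n)\,e^{-|x-y|^2/c\tau}.
\end{equation}
Kato's formula \cite{Ka} reads
$$
(A^s+1)^{-1}=\frac{\sin\pi s}\pi\int\limits_0^\infty\frac{\lambda^s(\lambda+A)^{-1}}{\lambda^{2s}+2\lambda^s\cos\pi s+1}\,d\lambda=\int\limits_0^\infty e^{-\tau A}\nu(\tau)\,d\tau,
$$
where $0\le\nu(\tau)\le c\min\{\tau^{s-1},\tau^{-1-s}\}$. Combining it with (\ref{eq:heat}) and with $|x-y|\le c/\eps$, and extending $u_\eps$ by zero, we obtain
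\begin{equation}\label{eq:G}
u_\eps\le c\,G*u_\eps^{p-1},\qquad G(z)=|z|^{2s-n}(1+|z|)^{-4s}.
\end{equation}

We have $G\in L^q$ for $1\le q<\frac n{n-2s}$, and $\frac{p-2}p<\frac{2s}n$. Hence finitely many applications of Young's inequality bound $u_\eps$ in $L^\infty$. Splitting the convolution at $|y|=R$ and using the tail estimate, we see that $\sup_{|x|>2R}u_\eps\to0$ as $R\to\infty$, uniformly in $\eps$.

The quantity $M=\sup(1+|x|)^{n+2s}u_\eps$ is finite, as the domain is bounded. Since $G*(1+|\cdot|)^{-n-2s}\le c(1+|\cdot|)^{-n-2s}$, inequality (\ref{eq:G}) gives
$$
M\le c(R)+cM\sup_{|x|>2R}u_\eps^{p-2}.
$$
For large $R$ this proves the first estimate.

By (\ref{eq:heat}), the kernel of the map (\ref{eq:ext}) is at most $c\,t^{2s}(t+|x-y|)^{-n-2s}+c\,\eps^n$. So the second estimate follows from the first.
\QED

\noindent{\bf Proof of Theorem \ref{T:Sp}.}
Apply (\ref{eq:commSp}) with cut-offs adapted to dyadic annuli. By Lemma \ref{L:decay},
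$$
\int_{\rho<|X|<2\rho}|\nabla W_\eps|^2d\mu\le c\rho^{-n-2s}\qquad\text{for }1\le\rho\le r/\eps.
$$
Put $w_\eps=\eta(\eps X/r)W_\eps$. Using $n+2s>2$, and then (\ref{eq:commSp}) once more, we get
\begin{equation}\label{eq:wSp}
\int(1+|X|^2)|\nabla w_\eps|^2d\mu\le c,\qquad\mathcal N_\eps(w_\eps)\le S_\eps\|w_\eps\|_p^2+c\,\eps^{n+2s}.
\end{equation}
By (\ref{eq:flatSp}), $w_\eps$ is a minimizing sequence for $S_0$. Its traces are precompact in $L^p$ by Lemma \ref{L:decay}, and $\|w_\eps\|_p\to1$. Hence, along a subsequence, $w_\eps$ converges in the norm $\mathcal N_0^{1/2}$ to $W_0(x-x_0,t)$ for some $x_0\in\partial\R^n_+$.

We can also assume that $\xi_\eps\to\xi_0$, and that $\eps^{-1}\nabla\psi(\eps x')\to Tx'$ locally uniformly, where $T$ is a matrix with trace $(n-1)H(\xi_0)$. The first bound in (\ref{eq:wSp}) lets us pass to the limit in (\ref{eq:flatSp}). Since $W_0$ is radial in $x$, the translation by $x_0$ does not affect the result, and
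$$
\frac{\mathcal N_\eps(w_\eps)-\mathcal N_0(w_\eps)}\eps\ \longrightarrow\ -2\int Tx'\cdot\nabla'W_0\,\partial_1W_0\,d\mu=-\kappa H(\xi_0),
$$
where
$$
\kappa=2\int\limits_{\R^n_+\times\R_+}x_1|\nabla'W_0|^2d\mu>0.
$$
The second bound in (\ref{eq:wSp}) then gives $S_\eps\ge S_0-\eps(\kappa H(\xi_0)+o(1))$.

By the decay of $Q$, the function $W_0$ satisfies the estimates of Lemma \ref{L:decay}. So (\ref{eq:wSp}) holds for $\eta(\eps X/r)W_0$, with $\mathcal N_0$ and $S_0$ in place of $\mathcal N_\eps$ and $S_\eps$. Using this test function at any $\xi\in\partial\Omega$, we obtain $S_\eps\le S_0-\eps(\kappa H(\xi)+o(1))$. The two bounds give $H(\xi_0)=\max H$ and the expansion of $S_\eps$.
\QED

\begin{Remark}[Maximum points]\label{R:max}
Inequality (\ref{eq:G}) also holds in the Restricted case. Indeed, by \cite[Theorem 1.1]{CK}, the Restricted heat kernel of $\Omega$ is at most $c\min\{\tau^{-n/2s},\tau|x-y|^{-n-2s}\}$ for $\tau\le1$, and hence it is bounded for $\tau\ge1$. The argument following (\ref{eq:G}) therefore applies.

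Thus in Theorems \ref{T:R} and \ref{T:Sp} the least energy solutions satisfy
$$
u_\eps(x)\le c\big(1+|x-\xi_\eps|/\eps\big)^{-n-2s}.
$$
The equation gives $\int u_\eps^p\ge\int u_\eps^2$, so $\sup u_\eps\ge1$. Hence the maximum points lie within distance $c\,\eps$ of $\xi_\eps$.
\end{Remark}

\section{Semirestricted Laplacian and proof of Theorem \ref{T:Sr}}\label{S:Sr}

By (\ref{eq:criterion}), it suffices to show that $\kappa(V)>0$ for every extremal $V$ for $S_0$. If $s\le\frac12$, this follows from (\ref{eq:kappa}), because $V>0$ on $\R^n_-$ by (\ref{eq:best}).

Now fix $p$, and fix $\sigma\in(\frac34,1)$ with $p<2^*_\sigma$. Let $s\in[\sigma,1)$. In the rest of the proof, constants do not depend on $s$ or on $V$. We compare the two terms in (\ref{eq:formula}).

The even extension $\hat V$ of $V|_{\R^n_+}$ satisfies $\mathcal E_s(\hat V;\R^{2n})\le4\,\mathcal E_s(V;\R^n_+\times\R^n_+)$. By the Fourier transform, $\|\hat V\|^2_{H^\sigma}\le cN_0(V)$. Together with a fixed test function, this shows that $c^{-1}\le S_0\le c$.

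By the trace inequality, the integral of $V^2$ over a slab $\{t<x_1<t+\delta\}$ with $t\ge0$ is at most $c\,\delta$. Interpolating with the bound in $L^{2^*_\sigma}$, we see that the integral of $V^p$ over the slab tends to zero with $\delta$, uniformly. Hence the interval
$$
J=\{t>0:\tfrac14\le f(t)\le\tfrac34\}
$$
has length at least $c^{-1}$.

Let $t\in J$ and put $g=e^\vartheta m^{1-\vartheta}$. There are three cases.
\begin{enumerate}
\item If $e\le\frac{15}{16}$, Lemma \ref{L:slice} gives $\Theta\ge g-f\ge\frac14\big((\frac{16}{15})^{p/2-1}-1\big)$.
\item If $e>\frac{15}{16}$ and $m>\frac78$, then $\Theta\ge\frac18$.
\item If $e>\frac{15}{16}$ and $m\le\frac78$, we use $f\le g$ and the elementary inequality
$$
\vartheta e+(1-\vartheta)m-g\ge\min\{\vartheta,1-\vartheta\}\,(\sqrt e-\sqrt m)^2.
$$
\end{enumerate}
By (\ref{eq:theta}), $\min\{\vartheta,1-\vartheta\}\ge c^{-1}(n-2s)$. In all cases we conclude that
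\begin{equation}\label{eq:gain}
\frac{2n}pS_0\int_0^\infty\Theta\,dt\ge c^{-1}(n-2s).
\end{equation}

On the other hand, the maximal function estimate (\ref{eq:max}) below gives $\|V\|_{L^2(\R^n)}\le c$. Splitting at $|x-y|=\delta$ and using $C_{n,s}\le c(1-s)$, we get
$$
\iint\limits_{Z_0}|x_1-y_1|(\dd V)^2k_0\,dxdy\le\delta S_0+c(1-s)\delta^{1-2s}.
$$
Choose first $\delta$ small and then $s$ close to $1$. By (\ref{eq:formula}) and (\ref{eq:gain}), $\kappa(V)>0$.
\QED

\noindent{\bf Conjecture.} {\em In the Semirestricted case, $\kappa(V)>0$ also for $\frac12<s\le s_0$.}

\appendix

\section{Weighted estimates}\label{A:weights}

\noindent{\bf Proof of Lemma \ref{L:weights}.}
We write $D,N,S$ for $D_{\eps'},N_{\eps'},S_{\eps'}$. For $R\ge R_0$ and $T>1$ put
$$
\phi(x)=\min\{T,(1+|x|/R)^\beta\}.
$$
If $\eps'=0$, let $Y=\R^n$ and let $T$ be arbitrary. If $\eps'=\eps$, fix $L\ge r$ such that $D\subset B_{L/2\eps}$, and let $Y=B_{L/\eps}$ and $T=(1+L/\eps R)^\beta$. Until (\ref{eq:agmon}), constants do not depend on $R$ or $T$.

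We first claim that
\begin{equation}\label{eq:A2}
\int_Y\phi^2u^2\,dx\le c\int_D\phi^2u^2\,dx.
\end{equation}
In the Restricted case there is nothing to prove. In the Semirestricted case this is a weighted bound for the best extension, analogous to \cite[Lemma A.1]{MN}. Let $x\in Y\setminus\overline D$ and $d={\rm dist}(x,D)$. Since $|D\cap B_{2d}(x)|\ge c^{-1}d^n$, formula (\ref{eq:best}) gives
\begin{equation}\label{eq:max}
u(x)\le c\,d^{2s}\int\limits_{|y-x|\ge d}\frac{\chi_D(y)u(y)}{|x-y|^{n+2s}}\,dy\le c\,\mathcal M(\chi_Du)(x),
\end{equation}
where $\mathcal M$ is the Hardy--Littlewood maximal operator. The constant is uniform for $s\in[\frac34,1)$.

The function $\phi$ is radial and nondecreasing, and $\phi(\lambda x)\le\lambda^\beta\phi(x)$ for $\lambda\ge1$. As $2\beta<n$, it follows that $\phi^2$ is an $A_2$ weight, with a constant independent of $R$ and $T$. By Muckenhoupt's theorem \cite{Mu}, $\mathcal M$ is bounded on $L^2(\phi^2dx)$, and (\ref{eq:A2}) follows.

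Next we estimate $\mathcal B(\phi)$. From $\phi(x)\le\phi(y)(1+|x-y|/R)^\beta$ we get
$$
\frac{(\dd\phi)^2}{\phi(x)\phi(y)}\le c\min\Big\{\frac{|x-y|^2}{R^2},\frac{|x-y|^\beta}{R^\beta}\Big\}.
$$
Since $\beta<2s$, the integral in $y$ of the right-hand side against $k_0$ is at most $cR^{-2s}$. So the pairs in $Y\times Y$ contribute at most $cR^{-2s}\int_Y\phi^2u^2$ to $\mathcal B(\phi)$.

Other pairs occur only in the Semirestricted case with $\eps'=\eps$. For $y\notin Y$, (\ref{eq:best}) gives $u(y)\le c\,\eps^n\int_Du$. Hence these pairs contribute at most
$$
c\,\eps^{n+2s}T^2\Big(\int_Du\,dx\Big)^2\le c\,\eps^{n+2s}\int_Y\frac{T^2}{\phi^2}\,dx\int_D\phi^2u^2\,dx\le c\,\eps^{2s}\int_D\phi^2u^2\,dx,
$$
where we used $T/\phi(x)\le(L/\eps|x|)^\beta$ on $Y$.

H\"older's inequality gives
$$
S\int_{D\setminus B_R}\phi^2u^p\,dx\le(1-\alpha)^{1-\frac2p}S\|\phi u\|_p^2\le(1-\alpha)^{1-\frac2p}N(\phi u).
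$$
Inserting these estimates into (\ref{eq:comm}), we find
\begin{equation}\label{eq:agmon}
N(\phi u)\le4^\beta S+\Big((1-\alpha)^{1-\frac2p}+cR^{-2s}+c\,\eps^{2s}\Big)N(\phi u).
\end{equation}
Fix $R$ large and take $\eps$ small. Then $N(\phi u)$ and $\int_Y\phi^2u^2$ are bounded by $c(\alpha,R_0)$. If $\eps'=0$, we let $T\to\infty$ by Fatou's lemma.

The function $(1-\eta_\eps)/\phi$ and its gradient are $O(\eps^\beta)$. So (\ref{eq:mult}), applied to $\phi u$, gives the bound for $N((1-\eta_\eps)u)$. In the same way, $\varphi\eta_\eps/\phi$ and its gradient are bounded, so $N(\varphi\eta_\eps u)$ is bounded. Finally, for $v$ supported in $B_{r/\eps}$, we have $N_0(v)\le cN_\eps(v)+c\int_{\R^n}v^2$ by (\ref{eq:kernel}). This proves the bound for $\|\eta_\eps u\|_*$. If $\eps'=0$, the same argument without $\eta_\eps$ bounds $\|u\|_*$.
\QED

\section{Expansion of the kernel}\label{A:kernel}

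\noindent{\bf Proof of Lemma \ref{L:compare}.}
By symmetry it suffices to consider pairs with $|x|<|y|$. We divide them into
$$
\mathcal A=\{|x|<|y|\le2|x|+1\},\qquad\mathcal F=\{|y|>2|x|+1\}.
$$
For such pairs $\varphi(x)\,\dd w=\dd(\varphi w)-w(y)\,\dd\varphi$ and $|\dd\varphi|\le c\,\varphi(y)\min\{1,|x-y|\}$. Hence
\begin{equation}\label{eq:near}
\iint_{\mathcal A\cap Z_0}\varphi(x)^2(\dd w)^2k_0\,dxdy\le c\|w\|_*^2.
\end{equation}
On $\mathcal F$ we have $k_0\le c|y|^{-n-2s}$ and $(\dd w)^2\le2w(x)^2+2w(y)^2$. Together with (\ref{eq:near}), this proves $i)$.

\medskip
Let $w$ be supported in $B_{r/\eps}$ and put $K=k_\eps\chi_{Z_\eps}-k_0\chi_{Z_0}$. Then
\begin{equation}\label{eq:diff}
N_\eps(w)-N_0(w)=2\iint_{\mathcal A\cup\mathcal F}(\dd w)^2K\,dxdy,
\end{equation}
and only pairs with $|x|<r/\eps$ contribute. The domains $D_\eps$ and $\R^n_+$ coincide in $B_{4r/\eps}$. So for these pairs (\ref{eq:kernel}) gives
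\begin{align*}
|K|&\le c\min\{1,\eps(1+|x|)\}\,k_0\chi_{Z_0}&&\text{on }\mathcal A,\\
|K|&\le c\min\{1,\eps|y|\}\,|y|^{-n-2s}&&\text{on }\mathcal F.
\end{align*}
With $\gamma=\min\{1,2\beta\}$, we obtain
\begin{gather}
\label{eq:small}
\iint_{\mathcal A}(\dd w)^2|K|\,dxdy+\iint_{\mathcal F}w(y)^2|K|\,dxdy\le c\,\eps^\gamma\|w\|_*^2,\\
\label{eq:main}
\int_{|y|>2|x|+1}|K(x,y)|\,dy\le c\,\omega(\eps).
\end{gather}
Since $\eps^\gamma\le c\,\omega(\eps)$, claim $ii)$ follows.

\medskip
We prove $iii)$ for $s\le\frac12$. In this case $\eps^\gamma=o(\omega(\eps))$. By (\ref{eq:diff})--(\ref{eq:main}), and by the Cauchy--Schwarz inequality for the mixed term,
$$
N_\eps(w_\eps)-N_0(w_\eps)=2\int w_\eps^2I_\eps\,dx+o(\omega(\eps)),\qquad I_\eps(x)=\int\limits_{|y|>2|x|+1}K(x,y)\,dy.
$$
We have $w_\eps\to V$ in $L^2(\R^n)$, because the convergence holds locally and $\|w_\eps\|_*$ is bounded. In view of (\ref{eq:main}), it remains to find the pointwise limit of $I_\eps/\omega(\eps)$.

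Fix $x$ with $x_1\neq0$, and with $x_1>0$ in the Restricted case. Put $E_\eps=\{y:(x,y)\in Z_\eps\}$. For small $\eps$ this set is $D_\eps$ if $x\in\Pi$, and it is $\R^n$ otherwise. For $z$ on the segment from $0$ to $x$ and $|y|>2|x|+1$,
$$
\big|\nabla_z\big(k_\eps(z,y)\chi_{E_\eps}(y)-k_0(z,y)\chi_{E_0}(y)\big)\big|\le c\min\{1,\eps|y|\}\,|y|^{-n-2s-1}\le c\,\eps|y|^{-n-2s}.
$$
So, at the cost of an error $O(\eps)$ that depends on $x$, we can replace $x$ by $0$ in the kernels and integrate over $|y|>1$.

Now change variables by $\Phi_\eps$, and note that $\Phi_\eps(B_1)$ and $B_1$ differ by a set of measure $O(\eps)$. We find
$$
I_\eps(x)=\int\limits_{|y|>1}\big(\chi_{\Phi_\eps(E_\eps)}-\chi_{E_0}\big)k(y)\,dy+O(\eps).
$$
If $x\notin\Pi$, then $I_\eps(x)=O(\eps)$. If $x\in\Pi$, then $\Phi_\eps(E_\eps)=\eps^{-1}\Omega$ and
$$
2I_\eps(x)=-\frac{C_{n,s}}2\,\eps^{2s}\int\limits_{|y|>\eps}\frac{\chi_{\Omega^c}-\chi_\Omega}{|y|^{n+2s}}\,dy+O(\eps).
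$$
Taylor expansion of $\psi$ gives, uniformly in the base point $\xi$,
$$
\int_{\partial B_\rho}(\chi_{\Omega^c}-\chi_\Omega)=|\mathbb S^{n-2}|H(\xi)\rho^n+O(\rho^{n+1}).
$$
Hence the integral over $\{|y|>\eps\}$ equals $\mathcal H_s(\xi_\eps)+O(\eps^{1-2s})$ if $s<\frac12$, and $|\mathbb S^{n-2}|H(\xi_\eps)|\log\eps|+O(1)$ if $s=\frac12$. In particular $\mathcal H_s$ is continuous. Dominated convergence proves $iii)$.

\medskip
Finally let $s>\frac12$. The pairs with $|y|\ge4r/\eps$ contribute $O(\eps^{2s})=o(\eps)$ to (\ref{eq:diff}). For the other pairs, $|K|\le c\,\eps(|x|+|y|)k_0\chi_{Z_0}$. Along a subsequence, $\frac12D^2\psi(0)x'\cdot x'$ converges to a quadratic form $q$ with $\Delta q=(n-1)H(\xi_0)$. Uniformly on bounded subsets of $Z_0$,
$$
\frac K{\eps k_0}\ \longrightarrow\ -(n+2s)\frac{(x_1-y_1)(q(x')-q(y'))}{|x-y|^2}.
$$
By $i)$ and the strong convergence of $w_\eps$, we can pass to the limit:
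$$
\frac{N_\eps(w_\eps)-N_0(w_\eps)}\eps\ \longrightarrow\ -(n+2s)\iint\limits_{Z_0}(\dd V)^2\frac{(x_1-y_1)(q(x')-q(y'))}{|x-y|^2}\,k_0\,dxdy.
$$
By Lemma \ref{L:sym}, the last integral does not change if we add an affine function to $q$, or if we average $q$ over the orthogonal transformations that fix $x_0'$. We may therefore replace $q$ by $\frac12H(\xi_0)|x'|^2$. The limit equals $-\kappa(V)H(\xi_0)$ and does not depend on the subsequence.
\QED

\end{document}
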